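# A short proof of the activity formulas for $h^*$-polynomials of graph polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kálmán and Tóthmérész proved three formulas expressing the $h^*$-polynomial of a symmetric edge polytope, or of the root polytope of a semi-balanced digraph, as a sum over any dissecting set of spanning trees. We prove all three at once, in under a page and from the definitions. The coordinates of a vector in the basis given by a tree are sums over cuts, and an edge is passive when one such coordinate rounds down to $-1$. An appendix, which the proof does not use, establishes the converse that Kálmán and Tóthmérész asked about.

## 1. The theorem

Let $D=(V,A)$ be a weakly connected digraph with $d=|V|-1\ge1$. For an arc $e$ from $u$ to $w$, put $x_e=\mathbf 1_w-\mathbf 1_u\in\mathbb R^V$. Let $P=\operatorname{conv}\{x_e:e\in A\}$. Its $h^*$-polynomial is defined by the Ehrhart series
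$$\sum_{k\ge0}\#(kP\cap\mathbb Z^V)\,z^k=\frac{h^*(z)}{(1-z)^{\dim P+1}}.$$
We consider two cases, and specify a set $B\subseteq P$ in each.

* **(S)** $D$ consists of both orientations of every edge of an undirected graph. Then $P$ is the *symmetric edge polytope*, and $B$ is its relative boundary.
* **(R)** $D$ is *semi-balanced*: every cycle has equally many arcs in its two directions. Then $P$ is the *root polytope*, and $B=P$.

A *spanning tree* is a set $T\subseteq A$ that forms a spanning tree when directions are ignored. A set $\mathcal T$ of spanning trees is *dissecting* if the simplices $Q_T=\operatorname{conv}\{x_e:e\in T\}$, for $T\in\mathcal T$, have disjoint relative interiors and union $B$. They need not meet face to face.

For $e\in T$, let $S_e=S_e(T)$ be the vertex set of the component of $T-e$ that contains the head of $e$. We say that $e$ *points away* from a vertex $v$ if $v\notin S_e$. Given a linear order on $A$, we call $e$ *internally semi-passive* if the largest arc between $S_e$ and $V\setminus S_e$ leaves $S_e$, that is, stands opposite to $e$.

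**Theorem A** (Kálmán–Tóthmérész [KT23, Theorems 1.2, 1.8, 1.10]). *Let $\mathcal T$ be any dissecting set.*

1. *In case (S), for every vertex $v$, the coefficient $h_i^*$ is the number of trees in $\mathcal T$ with exactly $i$ arcs pointing away from $v$.*
2. *In cases (S) and (R), for every linear order on $A$, the coefficient $h_i^*$ is the number of trees in $\mathcal T$ with exactly $i$ internally semi-passive arcs.*

### Previous work

Higashitani, Jochemko and Michałek [HJM, Proposition 4.6] proved part 1 for a particular triangulation in the case of complete bipartite graphs. They used the half-open decompositions of Köppe and Verdoolaege [KV].

The proof in [KT23] extends that method to dissections. It removes from each simplex the facets visible from a generic point and proves that the remaining sets partition $P$. It then counts lattice points in their dilates, using the previously known unimodularity of tree simplices. Finally, it constructs two viewpoints, one for each statistic, and identifies the facets visible from each.

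Part 2 was later extended to co-Eulerian regular matroids [T, Theorem 5.4]. It was also extended, by the same method, to extended root polytopes of digraphs [KT24, Theorem 3.4]. Ferroni [F] recently used part 1 to disprove the $\gamma$-positivity conjecture for symmetric edge polytopes. The visibility argument is the simplest earlier proof of Theorem A that I know.

### What is new

We give a direct proof of Theorem A that quotes no results. We also observe that its two statistics are instances of a single one.

Let $C$ be the convex cone generated by $\{x_e:e\in A\}$. A *test list* is a finite sequence $f_1,\dots,f_m$ of arcs on $V$, **not necessarily arcs of $D$**, that weakly connects $V$ and has all $x_{f_i}\in C$. Call $e\in T$ *passive* if the first $f_i$ between $S_e$ and $V\setminus S_e$ leaves $S_e$. Let $\pi(T)$ be the number of passive arcs of $T$.

**Theorem 1.** *In cases (S) and (R), for every dissecting set $\mathcal T$ and every test list,*
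$$h^*(z)=\sum_{T\in\mathcal T}z^{\pi(T)}.$$

To obtain part 2 of Theorem A, list $A$ in decreasing order.

To obtain part 1, list the arcs $u\to v$ for all $u\ne v$. Their vectors lie in $C$, because in case (S) there is a directed path from $u$ to $v$. Those that cross the cut leave $S_e$ exactly when $v\notin S_e$.

The proof uses the idea of Beck and Sottile [BS] of shifting the lattice off all walls; see also Köppe [K]. Its point is that, in tree coordinates, one explicit shift both assigns each lattice point to a tree and records the passive arcs.

## 2. Proof of Theorem 1

Write $y(S)=\sum_{u\in S}y_u$, and let $H=\{y\in\mathbb R^V:y(V)=0\}$, a space of dimension $d$. For any arc $f$, the number $x_f(S)$ is $1$ if $f$ enters $S$, is $-1$ if $f$ leaves $S$, and is $0$ otherwise.

**Step 1: tree coordinates.** The only arc of $T$ between $S_e$ and its complement is $e$, which enters $S_e$. Hence
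$$y=\sum_{e\in T}a_ex_e\quad\Longrightarrow\quad a_e=y(S_e). \tag{1}$$
So the $d$ vectors $x_e$, $e\in T$, are independent and form a basis of $H$. Moreover, $y\in H$ is an integer vector if and only if its *$T$-coordinates* $a_e$ are integers.

**Step 2: the hypothesis in coordinates.** Every ray of $C$ from the origin meets $B$ exactly once:

* In case (S), $P=-P$ spans $H$. So $\dim P=d$ and $0$ is in the relative interior of $P$.
* In case (R), let $\ell_u$ be the number of forward arcs minus the number of backward arcs on a path from a fixed vertex to $u$. This is well defined by semi-balance. Then $P$ lies in the hyperplane $\langle\ell,y\rangle=1$ of $H$, and $\dim P=d-1$.

For $y\in C$, let $|y|$ be the unique $t\ge0$ with $y\in tB$. Suppose $T\in\mathcal T$ and $y\neq0$ has nonnegative $T$-coordinates. Dividing $y$ by their sum gives a point of $Q_T\subseteq B$, so their sum is $|y|$. Since the $Q_T$ cover $B$ and have disjoint relative interiors,

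> $(*)$ every $y\in C$ has nonnegative $T$-coordinates for at least one $T\in\mathcal T$, and positive $T$-coordinates for at most one.

**Step 3: rounding.** Put
$$q=\sum_{i=1}^m2^{-i}x_{f_i}\in C.$$
By (1), its $T$-coordinates are $q(S_e)=\sum_i2^{-i}x_{f_i}(S_e)$. Some term of this sum is nonzero, because the list connects $V$. The first nonzero term outweighs all later ones together. Therefore
$$-1<q(S_e)<0\ \text{ if $e$ is passive},\qquad 0<q(S_e)<1\ \text{ otherwise}.$$
So, for an integer vector $p=\sum_{e\in T}a_ex_e$, the $T$-coordinates $a_e+q(S_e)$ of $p+q$ are never zero. They are all positive exactly when
$$a_e\ge1\ \text{ for passive } e,\qquad a_e\ge0\ \text{ for all other } e\in T. \tag{2}$$
Apply $(*)$ to $p+q$. It shows that **every $p\in C\cap\mathbb Z^V$ satisfies (2) for exactly one $T\in\mathcal T$.** Conversely, any integers satisfying (2) define a point $p\in C\cap\mathbb Z^V$, with $|p|=\sum_ea_e$. Summing geometric series gives
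$$\sum_{p\in C\cap\mathbb Z^V}z^{|p|}=\sum_{T\in\mathcal T}\frac{z^{\pi(T)}}{(1-z)^d}.$$

In case (R), $p\in kP$ means $|p|=k$, so the left side is the Ehrhart series of $P$. In case (S), $p\in kP$ means $|p|\le k$, so the left side is $1-z$ times the Ehrhart series. In both cases it equals $h^*(z)/(1-z)^d$. $\qquad\blacksquare$

## 3. Comparison with the earlier proof

The use of cut sums and of weights that are powers of two comes from [KT23]. For an edge order, our $q$ is a multiple of their viewpoint, and (2) describes the same partition of the lattice points as their half-open simplices. The saving lies in what has to be proved.

| In [KT23] | Here |
|---|---|
| Unimodularity of tree simplices (quoted), lattice points in their dilates (Lemma 2.3), equations of their facets | Identity (1) |
| Visible points, visible facets, and the relation between them | Not needed |
| The half-open cover of $P$ (Lemma 2.1), proved using neighbourhoods and segments | The definition of a dissection, applied to the single point $p+q$ |
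| Counting points of half-open simplices (Proposition 2.4) | A product of geometric series |
| Two viewpoints, each placed inside $P$ and analysed separately | One vector, which need not lie in $P$ |

The argument also needs less than the general method of [BS]. That method chooses a sufficiently short generic shift and leaves one to find the lattice points of shifted fundamental parallelepipeds. Here the bounds on $q(S_e)$ show at once that the shift is generic, that it is short enough, and that its signs give the required statistic.

## Appendix. The converse

Question 4.2 of [KT23] asks whether a set of spanning trees that satisfies part 2 of Theorem A for every order must be dissecting. The answer is yes, and only $h^*(0)=1$ and $h^*(1)$ are needed. I know of no earlier answer.

**Theorem 2.** *A set $\mathcal T$ of spanning trees is dissecting if and only if*

1. *for every linear order on $A$, exactly one tree of $\mathcal T$ has no internally semi-passive arc, and*
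2. *in case (S), also $\#\mathcal T=h^*(1)$.*

The proof is a wall-crossing argument of a kind familiar from the study of triangulations; compare [DHSS]. Let $X$ be a finite set spanning an $r$-dimensional real vector space. A *wall* is a hyperplane spanned by vectors of $X$. A point is *generic* if it lies on no wall, and the components of the set of generic points are the *chambers*.

**Lemma 3.** *Let $\varphi$ be a linear combination of indicator functions of $r$-dimensional cones generated by subsets of $X$. Suppose that $\varphi(\varepsilon b_1+\dots+\varepsilon^rb_r)=0$ for every ordered basis $b_1,\dots,b_r$ from $X$ and all small $\varepsilon>0$. Then $\varphi$ vanishes at every generic point.*

*Proof.* Use induction on $r$, the case $r=0$ being trivial. The function $\varphi$ is constant on each chamber. It vanishes on some chamber, since the points in the hypothesis are generic for small $\varepsilon$. So it suffices to show that $\varphi$ does not jump across any wall $U$.

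At points of $U$ on no other wall, the jump equals a linear combination $\psi$ of the indicator functions of those facets of the cones that lie in $U$. These facets are generated by subsets of $X\cap U$.

Take an ordered basis $b_1,\dots,b_{r-1}$ of $U$ from $X$, and put $y=\sum_{i<r}\varepsilon^ib_i$. For small $\varepsilon$, this point lies on no other wall. Consider either open side of $U$. If it contains a vector $b_r\in X$, then the chamber next to $y$ on that side contains $y+\varepsilon^rb_r$. If it contains no vector of $X$, then none of the cones meets that side. Either way, $\varphi=0$ on that chamber.

Thus $\psi(y)=0$. By induction, applied to $X\cap U$, the function $\psi$ vanishes at all points of $U$ on no other wall. $\blacksquare$

*Proof of Theorem 2.* Necessity follows from Theorem A. For sufficiency, let $C_T$ be the cone generated by $Q_T$, and put
$$X=\{x_e:e\in A\},\qquad \varphi=\sum_{T\in\mathcal T}\mathbf 1_{C_T}-\mathbf 1_C.$$
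Given an ordered basis $x_{f_1},\dots,x_{f_d}$ of $H$ from $X$, order $A$ so that $f_1>\dots>f_d$ are its largest arcs. These arcs connect $V$. By (1), for small $\varepsilon$ the point $\sum_i\varepsilon^ix_{f_i}\in C$ lies in $C_T$ exactly when $T$ has no internally semi-passive arc. So $\varphi$ vanishes there by condition 1.

By Lemma 3, every generic point of $C$ lies in exactly one $C_T$. Hence the closed cones $C_T$ cover $C$ and have disjoint interiors. It remains to show that $Q_T=B\cap C_T$.

In case (R), this follows by intersecting $C_T$ with the hyperplane $\langle\ell,y\rangle=1$.

In case (S), the polytope $P\cap C_T$ contains the simplex $\operatorname{conv}(\{0\}\cup Q_T)$, which has normalized volume $1$ by Step 1. The normalized volumes of the $P\cap C_T$ sum to that of $P$, which is $h^*(1)$ [BR, Chapter 3]. By condition 2, each $P\cap C_T$ therefore equals its simplex. So $B\cap C_T=Q_T$. $\blacksquare$

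## References

[BR] M. Beck and S. Robins, *Computing the Continuous Discretely*, Springer, 2007.

[BS] M. Beck and F. Sottile, Irrational proofs for three theorems of Stanley, *European J. Combin.* 28 (2007), 403–409.

[DHSS] J. A. De Loera, S. Hoşten, F. Santos and B. Sturmfels, The polytope of all triangulations of a point configuration, *Doc. Math.* 1 (1996), 103–119.

[F] L. Ferroni, Symmetric edge polytopes are not gamma-positive, arXiv:2607.02424.

[HJM] A. Higashitani, K. Jochemko and M. Michałek, Arithmetic aspects of symmetric edge polytopes, *Mathematika* 65 (2019), 763–784.

[K] M. Köppe, A primal Barvinok algorithm based on irrational decompositions, *SIAM J. Discrete Math.* 21 (2007), 220–236.

[KT23] T. Kálmán and L. Tóthmérész, $h^*$-vectors of graph polytopes using activities of dissecting spanning trees, *Algebraic Combinatorics* 6 (2023), 1637–1651. Statement numbers above follow arXiv:2203.17127.

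[KT24] T. Kálmán and L. Tóthmérész, Graph minors, Ehrhart theory, and a monotonicity property, arXiv:2409.18902.

[KV] M. Köppe and S. Verdoolaege, Computing parametric rational generating functions with a primal Barvinok algorithm, *Electron. J. Combin.* 15 (2008), R16.

[T] L. Tóthmérész, A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching greedoids, arXiv:2204.12419.
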